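\documentclass[preprint,3p,10pt]{elsarticle}
\biboptions{numbers,sort&compress}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Wr}{Wr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}
\begin{frontmatter}

\title{Simple zeros of generalized Wronskian--Hermite polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang recently proved that three families of generalized Wronskian--Hermite polynomials have no multiple roots away from the origin. We give a short, self-contained proof of their theorem in full. It uses only linear algebra, Rolle's theorem and the intermediate value theorem. The main step is to study the orders of vanishing of the polynomials spanned by the entries of the Wronskian, so that no determinant reduction, spectral theorem or bilinear equation is needed.
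\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix an integer $m\ge2$. The generalized Hermite, or Gould--Hopper, polynomials \cite{GH} are the coefficients in the expansion
\begin{equation}\label{eq:gen}
\exp(z\epsilon+\epsilon^m)=\sum_{n\ge0}p_n^{[m]}(z)\epsilon^n ,
\end{equation}
and $p_n^{[m]}=0$ when $n<0$. Given integers $N\ge1$ and $1\le l<k$, take the indices
\[
n_i=l+(i-1)k,\qquad i=1,\ldots,N.
\]
The \emph{generalized Wronskian--Hermite polynomial} $W_N^{[m,k,l]}(z)$ is the monic multiple of
\[
\Wr\bigl[p_{n_1}^{[m]},\ldots,p_{n_N}^{[m]}\bigr](z).
\]

For $m=2$, such Wronskians describe monodromy-free Schr\"odinger operators \cite{Ob}. For $k=2$ and $k=3$ they give the Yablonskii--Vorob'ev and Okamoto hierarchies \cite{CM,YY}. Their roots also govern rogue wave patterns, where each simple nonzero root accounts for one fundamental wave \cite{YY,ZHFW}. That application led to the following conjecture, stated in this form in \cite{WZ}.

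\begin{conjecture}\label{conj}
The polynomial $W_N^{[m,k,l]}$ never has a multiple root in $\C\setminus\{0\}$.
\end{conjecture}

Its counterpart for $m=2$ and arbitrary indices is Veselov's conjecture \cite{FHV}, which Dur\'an \cite{Du} proved for consecutive indices. Conjecture~\ref{conj} holds for $N=1$ by the work of Ben Romdhane \cite{BR}, and for $(m,k)=(3,2)$ and $(2,3)$ by results on the Painlev\'e equations \cite{FOU,Ka}. Wu and Zhang added three further families.

\begin{theorem}[Wu and Zhang {\cite[Theorem~1.1]{WZ}}]\label{thm:main}
Let $m\ge2$, $N\ge1$ and $1\le l<k$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $N=2$ and $m>n_1$;
\item $N\ge3$ and $m>n_N/2$;
\item $k=4$ and $m=2$.
\end{enumerate}
Then $W_N^{[m,k,l]}$ has no multiple root in $\C\setminus\{0\}$.
\end{theorem}

The proof in \cite{WZ} draws on a different theory in each case. Case (i) uses the interlacing of zeros of $d$-symmetric $d$-orthogonal polynomials and Obreschkoff's theorem. Case (ii) turns the Wronskian into the characteristic polynomial of a scaled Cauchy matrix and applies the Gantmacher--Krein theorem \cite{GK}. Case (iii) is an induction on $N$, based on a Toda-type recurrence and a bilinear equation from the Noumi--Yamada system. The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these tools.

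The argument runs as follows. Case (i) comes from repeated use of Rolle's theorem. For the other two cases we work with the space $V$ spanned by the $p_{n_i}^{[m]}$, and with the orders to which its elements vanish at a point $z_0\ne0$. In case (ii), a multiple root at $z_0$ produces a polynomial that has more real zeros than its degree allows. In case (iii), $V$ is preserved by a differential operator of order two and by one of order three. Every integer greater than one is a sum of twos and threes, and this leaves no room for a multiple root.

Several ingredients have precedents. From \cite{WZ} we keep the elementary starting points: the explicit Wronskian in case (i) and, in case (ii), the two-term form of $p_n^{[m]}$ and the position of the numbers $n_i-m$ among the indices. Lemma~\ref{lem:orders} is the standard ramification formula for a Wronskian; see, for example, \cite{So}. Lemma~\ref{lem:rolle} is classical and is proved by the Hermite--Poulain method \cite{Obr}; see \cite{MMP} for a systematic use of such transformations on hypergeometric polynomials. Lemma~\ref{lem:signs} is in the spirit of the proofs of the Gantmacher--Krein theorem that count sign changes \cite{EP}, \cite[Chapter~5]{Pi}. Finally, the restriction that a second-order operator places on vanishing orders underlies the triangular multiplicities in \cite{DG,Ob}, and the operators we use are analogues of those of Kac and Schwarz \cite{KS}. All the lemmas are proved below. We do not treat the remaining cases of Conjecture~\ref{conj}, or the finer results of \cite{WZ} on the location of the roots.

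Section~\ref{sec:prelim} fixes the notation and proves three general lemmas. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, with one subsection for each case.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

We abbreviate $p_n=p_n^{[m]}$ and $W=W_N^{[m,k,l]}$, and put
\[
\partial=\frac{d}{dz},\qquad \theta=z\partial,\qquad V=\operatorname{span}_{\C}\{p_{n_1},\ldots,p_{n_N}\}.
\]
Thus $\varphi(\theta)z^u=\varphi(u)z^u$ for every polynomial $\varphi$. The falling factorial is $[a]_s=a(a-1)\cdots(a-s+1)$, with $[a]_0=1$. The zero polynomial has degree $-\infty$.

Expanding \eqref{eq:gen} gives
\begin{equation}\label{eq:explicit}
n!\,p_n(z)=\sum_{s=0}^{\lfloor n/m\rfloor}\frac{[n]_{ms}}{s!}\,z^{n-ms}.
\end{equation}
Applying $\partial$ and $\epsilon\,\partial/\partial\epsilon$ to \eqref{eq:gen} gives $\partial p_n=p_{n-1}$ and $Lp_n=np_n$, where $L=m\partial^m+z\partial$. Since $n_i-k=n_{i-1}$ for $i\ge2$ and $n_1-k<0$, it follows that
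\begin{equation}\label{eq:inv}
LV\subseteq V,\qquad \partial^kV\subseteq V.
\end{equation}

\subsection{Orders of vanishing}

\begin{lemma}\label{lem:orders}
Let $z_0\in\C$. The orders of vanishing at $z_0$ of the nonzero elements of $V$ take exactly $N$ values $e_1<\cdots<e_N$, and $W$ vanishes at $z_0$ to order $\sum_{i=1}^N(e_i-i+1)$.
\end{lemma}

\begin{proof}
Gaussian elimination gives a basis $f_i=(z-z_0)^{e_i}+\text{(higher powers)}$ of $V$ with $e_1<\cdots<e_N$, and every nonzero element of $V$ has one of these orders. The Wronskian of this basis is a nonzero constant multiple of $W$. Its expansion at $z_0$ begins with
\[
\det\bigl([e_i]_{j-1}\bigr)_{i,j=1}^N\,(z-z_0)^{\sum_i(e_i-i+1)},
\]
and the coefficient is the Vandermonde product $\prod_{i<j}(e_j-e_i)\neq0$.
\end{proof}

\begin{corollary}\label{cor:AB}
If $z_0$ is a multiple root of $W$, then at least one of the following holds.
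\begin{enumerate}[(A)]
\item Some polynomial $\varphi\ne0$ of degree at most $N-2$ satisfies $(\varphi(\theta)f)(z_0)=0$ for all $f\in V$.
\item Some nonzero $f\in V$ satisfies $(\theta^jf)(z_0)=0$ for $j=0,\ldots,N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The integers $e_i-i+1$ are nonnegative and nondecreasing, and their sum is at least $2$. So either $e_N\ge N+1$, or $N\ge2$ and $e_{N-1}\ge N-1$. In the first case, (B) holds with $f=f_N$. In the second, the $N-1$ functionals $f\mapsto(\theta^jf)(z_0)$, $0\le j\le N-2$, all vanish on $f_{N-1}$ and $f_N$. They are therefore linearly dependent on $V$, which is (A).
\end{proof}

\subsection{Counting real zeros}

The first lemma of this subsection serves case (i), and the second serves case (ii).

\begin{lemma}\label{lem:rolle}
Let $C(Y)=\sum_{s=0}^qc_sY^s$ be a real polynomial of degree $q\ge1$ whose roots are all real and positive, and let $a>q-1$. Then $\widetilde C(Y)=\sum_{s=0}^q[a]_sc_sY^s$ has degree $q$ and has $q$ distinct positive roots.
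\end{lemma}

\begin{proof}
The degree is $q$ because $[a]_q>0$. Let $\gamma_1,\ldots,\gamma_q$ be the roots of $C$. For $x>0$ set $u_0=x^a$ and $u_i=u_{i-1}'-\gamma_iu_{i-1}$. If $1\le i\le q$, then $u_{i-1}$ is a linear combination of positive powers of $x$, so $e^{-\gamma_ix}u_{i-1}$ tends to $0$ at both ends of $(0,\infty)$. Its derivative is $e^{-\gamma_ix}u_i$. By Rolle's theorem and induction, $u_i$ has at least $i$ distinct positive zeros. Finally, $c_qu_q=C(d/dx)\,x^a=x^a\,\widetilde C(1/x)$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $y_1<\cdots<y_r<\xi_1<\cdots<\xi_r$ be real, let $w_1,\ldots,w_r$ be nonzero real numbers of alternating signs, and let $\lambda\in\C$. If a complex polynomial $g$ of degree at most $r-2$ satisfies
\[
g(\xi_a)=\lambda w_a\,g(y_a),\qquad a=1,\ldots,r,
\]
then $g=0$.
\end{lemma}

\begin{proof}
Suppose that $g\ne0$. For $c\in\C$, let $h_c$ be the real polynomial obtained by taking the real parts of the coefficients of $cg$. Among the nonzero $h_c$, choose $h=h_c$ with the most distinct zeros in $[y_1,y_r]$, and put $\tilde h=h_{c\lambda}$. Then
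\begin{equation}\label{eq:h}
h(\xi_a)=w_a\tilde h(y_a),\qquad a=1,\ldots,r.
\end{equation}
Here $\tilde h\ne0$, since otherwise $h$ would have $r$ zeros.

For each $a<r$, either $h$ has a zero in $[\xi_a,\xi_{a+1})$ or $\tilde h$ has a zero in $(y_a,y_{a+1}]$. Indeed, if $h(\xi_a)$ and $\tilde h(y_{a+1})$ are both nonzero, then by \eqref{eq:h} the products $h(\xi_a)h(\xi_{a+1})$ and $\tilde h(y_a)\tilde h(y_{a+1})$ are nonzero and of opposite signs, so one of them is negative.

Hence the distinct zeros of $h$ in $[\xi_1,\xi_r]$ and those of $\tilde h$ in $[y_1,y_r]$ number at least $r-1$ in total. By its choice, $h$ has at least as many zeros in $[y_1,y_r]$ as $\tilde h$ does. The two intervals are disjoint, so $h$ has at least $r-1$ zeros. This contradicts $\deg h\le r-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin by removing two degenerate situations, which were also noted in \cite{WZ}.

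\begin{lemma}\label{lem:mono}
If $m>n_N$ or $k\mid m$, then $W$ is a power of $z$.
\end{lemma}

\begin{proof}
In both situations $\partial^mV\subseteq V$. By \eqref{eq:inv}, $\theta=L-m\partial^m$ then preserves $V$. So $V$ has a basis of monomials, and a Wronskian of monomials is a monomial.
\end{proof}

\subsection{The second-order case}

\begin{proposition}\label{prop:i}
If $N=2$ and $m>l$, then the nonzero roots of $W$ are simple.
\end{proposition}

\begin{proof}
Put $n=l+k$ and $q=\lfloor n/m\rfloor$. By Lemma~\ref{lem:mono} we may assume that $q\ge1$. With $Y=-z^{-m}$, formula \eqref{eq:explicit} gives $l!\,p_l=z^l$ and
\[
n!\,p_n=z^nF(Y),\qquad F(Y)=\sum_{s=0}^q\frac{[n]_{ms}}{s!}(-Y)^s.
\]
Therefore
\[
l!\,n!\Wr[p_l,p_n]=z^{l+n-1}G(Y),\qquad G(Y)=kF(Y)-mYF'(Y).
\]
Since $dY/dz\ne0$ for $z\neq0$, it suffices to show that $G$ has only simple roots.

Sorting the factors of $[n]_{ms}$ by their residues modulo $m$, we get
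\[
[n]_{ms}=m^{ms}\prod_{j=0}^{m-1}\Bigl[\frac{n-j}{m}\Bigr]_s .
\]
The $m$ numbers $(n-j)/m$ all exceed $q-1$, and one of them equals $q$. If the others are $a_1,\ldots,a_{m-1}$, then
\[
F(Y)=\sum_{s=0}^q[a_1]_s\cdots[a_{m-1}]_s\binom qs(-m^mY)^s .
\]
So $F$ arises from $(1-m^mY)^q$ by $m-1\ge1$ applications of Lemma~\ref{lem:rolle}, and it has $q$ distinct positive roots.

At these roots, the values $G=-mYF'$ are nonzero and alternate in sign. Hence $G$ has at least $q-1$ distinct roots of odd multiplicity. A multiple root would raise the total count to at least $q+1$, whereas $\deg G\le q$.
\end{proof}

\subsection{The higher-order case}

No assumption on $N$ is needed here.

\begin{proposition}\label{prop:ii}
If $n_N<2m$, then the nonzero roots of $W$ are simple.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono} we may assume that $m\le n_N$ and $k\nmid m$. Let $I$ be the set of indices smaller than $m$, let $\xi_1<\cdots<\xi_r$ be the other indices, and put $y_a=\xi_a-m$. Then $0\le y_1<\cdots<y_r<m\le\xi_1$. By \eqref{eq:explicit}, $V$ has the basis
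\begin{equation}\label{eq:basis}
z^\nu\quad(\nu\in I),\qquad z^{\xi_a}+c_az^{y_a}\quad(1\le a\le r),
\end{equation}
where $c_a=[\xi_a]_m>0$.

Because $l<k$, the indices are all the integers in $[0,n_N]$ that are congruent to $l$ modulo $k$. Also $y_{a+1}=y_a+k$ and $y_a\not\equiv l\pmod k$. Consequently,
\begin{equation}\label{eq:between}
\text{no $y_a$ is an index, and each interval $(y_a,y_{a+1})$ contains exactly one element of $I$.}
\end{equation}
Suppose that $z_0\ne0$ is a multiple root of $W$. We show that both alternatives in Corollary~\ref{cor:AB} contradict Lemma~\ref{lem:signs}.

\smallskip
\emph{Alternative} (A). Applying $\varphi(\theta)$ to the basis \eqref{eq:basis}, we find that $\varphi$ vanishes on $I$ and that $\varphi(\xi_a)=-z_0^{-m}c_a\varphi(y_a)$. Write $\varphi=Pg$ with $P(t)=\prod_{\nu\in I}(t-\nu)$. Since $\deg P=N-r$, the polynomial $g\ne0$ has degree at most $r-2$, and
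\[
g(\xi_a)=-z_0^{-m}\,\frac{c_aP(y_a)}{P(\xi_a)}\,g(y_a),\qquad a=1,\ldots,r.
\]
Each $P(\xi_a)$ is positive, and the $P(y_a)$ are nonzero and alternate in sign by \eqref{eq:between}. This contradicts Lemma~\ref{lem:signs}.

\smallskip
\emph{Alternative} (B). Let $U$ be the set of the $N+r$ distinct exponents in \eqref{eq:basis}, and let $\Pi(t)=\prod_{u\in U}(t-u)$. Write $f=\sum_{u\in U}\beta_uz^u$, so that $\beta_{y_a}=c_a\beta_{\xi_a}$. Define a polynomial $g\ne0$ by
\[
\frac{g(t)}{\Pi(t)}=\sum_{u\in U}\frac{\beta_uz_0^u}{t-u}=\sum_{j\ge0}\frac{(\theta^jf)(z_0)}{t^{j+1}},
\]
where the last equality holds for large $|t|$. By (B) the series is $O(t^{-N-2})$, so $\deg g\le r-2$. Taking residues gives $g(u)=\beta_uz_0^u\,\Pi'(u)$ for $u\in U$, and hence
\[
g(\xi_a)=z_0^{m}\,\frac{\Pi'(\xi_a)}{c_a\Pi'(y_a)}\,g(y_a),\qquad a=1,\ldots,r.
\]
The sign of $\Pi'$ alternates along the ordered set $U$. The $\xi_a$ are consecutive in $U$, while the $y_a$ occupy every second place by \eqref{eq:between}. So the $\Pi'(\xi_a)$ alternate in sign and the $\Pi'(y_a)$ share one sign. This again contradicts Lemma~\ref{lem:signs}.
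\end{proof}

\begin{remark}
The role of \eqref{eq:between} can be seen in the example $\Wr[p_3^{[3]},p_4^{[3]}]=(z^3-12)^2/144$ from \cite{WZ}, where no index separates $y_1=0$ from $y_2=1$. The two weights $\Pi'(\xi_a)/(c_a\Pi'(y_a))$ both equal $1/12$ instead of alternating, and a constant $g\neq0$ solves the equations of alternative (B) exactly when $z_0^3=12$.
\end{remark}

\subsection{The case \texorpdfstring{$m=2$ and $k=4$}{m=2 and k=4}}

\begin{proposition}\label{prop:iii}
If $m=2$ and $k=4$, then the nonzero roots of $W$ are simple.
\end{proposition}

\begin{proof}
By \eqref{eq:inv}, the space $V$ is preserved by the two operators
\[
L=2\partial^2+z\partial,\qquad T=L^2-4\partial^4=4z\partial^3+(z^2+4)\partial^2+z\partial .
\]
Let $z_0\ne0$, and let $E=\{e_1,\ldots,e_N\}$ be as in Lemma~\ref{lem:orders}. The leading coefficients of $L$ and $T$ do not vanish at $z_0$. So if $f\in V$ has order $e$ at $z_0$, then $Lf$ has order $e-2$ when $e\ge2$, and $Tf$ has order $e-3$ when $e\ge3$.

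Every integer $d\ge2$ is a sum of twos and threes, so $e_N-d\in E$ whenever $2\le d\le e_N$. Thus $E$ contains every integer from $0$ to $e_N$, except possibly $e_N-1$. As $E$ has $N$ elements, it is $\{0,\ldots,N-1\}$ or $\{0,\ldots,N-2,N\}$. By Lemma~\ref{lem:orders}, $W$ vanishes at $z_0$ to order $0$ or $1$.
\end{proof}

Propositions~\ref{prop:i}, \ref{prop:ii} and \ref{prop:iii} give cases (i), (ii) and (iii) respectively, and Theorem~\ref{thm:main} is proved.

\begin{remark}
The last proof uses only \eqref{eq:inv}. It therefore applies, for $m=2$, to any finite index set that contains $n-4$ whenever it contains $n\ge4$. When $\{m,k\}=\{2,3\}$, the operators $L$ and $\partial^k$ already have orders two and three, with constant leading coefficients. The same argument then recovers the known fact \cite{FOU,Ka} that all roots of the Yablonskii--Vorob'ev and Okamoto polynomials are simple.
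\end{remark}

\end{document}
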